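# A direct proof that the subvarieties of the Gusev and Zhang–Luo varieties are generated by the monoids $M_\tau(W)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** O. Sapir proved that the limit varieties of Gusev and of Zhang and Luo, and all their subvarieties, are generated by explicit finite monoids $M_\tau(W)$. Her proof takes the two subvariety lattices as input. We prove her theorem from the definitions, by sorting one side of an identity into the other. Each transposition needs at most one identity from a short list, and the left sides of these identities are the words $W$. The two lattices come out as by-products.

## 1. The theorem

All varieties are varieties of monoids, and words are over a countably infinite alphabet. A bar denotes the dual variety. A letter is *simple* in a word if it occurs once, and *multiple* if it occurs more often. The simple letters cut a word into possibly empty *blocks*. A *run* is a maximal factor that is a positive power of a letter. Shrinking each run to one letter gives the *skeleton* of the word.

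Sapir's congruences on the free monoid are the following.

- $u\mathrel\gamma v$ if $u$ and $v$ have the same skeleton and the same multiple letters.
- $u\mathrel\lambda v$ if, in addition, the first run of each letter has length one in both words or in neither.

Let $\tau\in\{\gamma,\lambda\}$, and write $[w]$ for the $\tau$-class of $w$. The monoid $M_\tau(W)$ is the quotient of the free monoid by $\tau$, with every word collapsed to $0$ unless it is a factor of a member of some $[w]$, $w\in W$. It generates the variety $\mathbb M_\tau(W)$. We name classes by representatives, so Sapir's $\mathtt{atba^+sb^+}$ is our $[atbasb]$.

**Gusev's variety** $\mathbb J$ is defined by the following identities, where $n\ge1$ and $\pi$ is any permutation of $1,\dots,n$:

- (J1) $xtx\approx xtx^2$;
- (J2) $x^2y^2\approx y^2x^2$;
- (J3) $xytxy\approx yxtxy$;
- (J4) $xrxstx\approx xrxsxtx$;
- (J5) $xz_{\pi1}\cdots z_{\pi n}x\,t_1z_1\cdots t_nz_n\approx x^2z_{\pi1}\cdots z_{\pi n}\,t_1z_1\cdots t_nz_n$.

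Three further varieties are defined as follows:

- $\mathbb F$ by (J2), (J3) and $xtxs\approx xtxsx$;
- $\mathbb H$ by (J1)–(J4) and $x^2yty\approx xyxty\approx yx^2ty$;
- $\mathbb I$ by (J1)–(J4) and $xtxysy\approx xtyxsy$.

Let $\mathbb A,\mathbb A_0,\mathbb B_0,\mathbb E,\mathbb Q$ be generated by the following semigroups with an identity element adjoined:

$$\begin{aligned}
A&=\langle e,f,c\mid e^2=e,\ f^2=f,\ ef=ce=0,\ ec=cf=c\rangle=\{e,f,c,fe,fc,0\},\\
A_0&=\langle e,f\mid e^2=e,\ f^2=f,\ ef=0\rangle=\{e,f,fe,0\},\\
B_0&=\langle e,f,c\mid e^2=e,\ f^2=f,\ ef=fe=0,\ ec=cf=c\rangle=\{e,f,c,0\},\\
E&=\langle e,c\mid e^2=e,\ c^2=ec=0,\ ce=c\rangle=\{e,c,0\},\\
Q&=\langle e,d,c\mid e^2=e,\ ed=d,\ ce=c,\ ec=de=cd=0\rangle=\{e,d,c,dc,0\}.
\end{aligned}$$

The **Zhang–Luo variety** is $\mathbb Z=\mathbb A\vee\overline{\mathbb A}$.

**Theorem 1** (Sapir [9, Theorems 4.1, 4.3 and 7.2]).

(a) *The subvarieties of $\mathbb J$ are the varieties $\mathbb M_\lambda(W)$ for $W=\varnothing$, $\{1\}$, $\{a\}$, $\{ab\}$, $\{ta^2\}$, $\{a^2t\}$, $\{ta^2,a^2t\}$, together with*

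$$\mathbb F=\mathbb M_\lambda(ata),\qquad \mathbb F\vee\overline{\mathbb E}=\mathbb M_\lambda(ata,a^2t)=\mathbb M_\lambda(a^2ta),$$

$$\mathbb H=\mathbb M_\lambda(abtasb),\qquad \mathbb I=\mathbb M_\lambda(ba^2sb),\qquad \mathbb J=\mathbb M_\lambda(atbasb).$$

(b) *The subvarieties of $\mathbb Z$ are the varieties $\mathbb M_\gamma(W)$ for $W=\varnothing$, $\{1\}$, $\{a\}$, $\{ab\}$, together with*

$$\mathbb E=\mathbb M_\gamma(ta^2),\qquad \overline{\mathbb E}=\mathbb M_\gamma(a^2t),\qquad \mathbb B_0=\mathbb E\vee\overline{\mathbb E}=\mathbb M_\gamma(ta^2,a^2t)=\mathbb M_\gamma(ata),$$

$$\mathbb A_0=\mathbb M_\gamma(a^2b^2),\qquad \mathbb Q=\mathbb M_\gamma(atsa),\qquad \mathbb A\wedge\overline{\mathbb A}=\mathbb A_0\vee\mathbb Q=\mathbb M_\gamma(a^2b^2,atsa),$$

$$\mathbb A=\mathbb M_\gamma(a^2b^2ta),\qquad \overline{\mathbb A}=\mathbb M_\gamma(atb^2a^2),\qquad \mathbb Z=\mathbb M_\gamma(a^2b^2ta,atb^2a^2).$$

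### The known proof

Sapir shows that a proposed generator lies in a given variety but not in its unique maximal subvariety. This requires both subvariety lattices.

- The lattice of $\mathbb J$ is due to Gusev [2]. His proof uses word problems and a lattice from Gusev and Vernikov [4], a lattice from Lee [6], and a basis from Edmunds [1].
- The lattice of $\mathbb Z$ is due to Zhang and Luo [12]. They first construct canonical forms and an infinite identity basis.

Sapir also uses bases from [1, 7]. The later papers [3, 10] quote her theorem, and I know of no other proof of it.

### What is new

The proof below replaces this chain of results by two sorting arguments, Sections 3.3 and 4.3. It assumes only Birkhoff's description of equational deduction. It needs no previously known lattice, no canonical forms, and no identity basis for $\mathbb Z$ or for any of the small monoids.

Section 5 corrects the order of $M_\lambda(atbasb)$ from 31 to 34. Section 6 gives a short proof that $\mathbb Z$ is non-finitely based, a theorem of [11] that is reproved in [9].

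Several ingredients are known, and all are proved here.

- Sorting by adjacent transpositions is the method of critical pairs [5, 8].
- Lemma 3 is from [9]. Our proof of its second part is shorter.
- The reduction to three occurrences, rule (R3) and the use of (J3) in Section 3.3 follow [2]. Section 3.2 condenses [2, Lemma 3.6].
- Rules (Z1) and (Z2) appear in [12].
- The embeddings in Section 4.2 are remarked in [9], where the one for $A^1$ is credited to Gusev.

## 2. The plan

In the following table, $w_i$ is the left side of $\sigma_i$ with $x,y$ renamed $a,b$. These identities, or close variants, occur in [2, 12].

| $i$ | $w_i$ | $\sigma_i$ |
|---|---|---|
| 1 | $1$ | $1\approx x$ |
| 2 | $a$ | $x\approx x^2$ |
| 3 | $ab$ | $xy\approx yx$ |
| 4 | $ta^2$ | $tx^2\approx xtx$ |
| 5 | $a^2t$ | $x^2t\approx x^2tx$ |
| 6 | $ata$ | $xtx\approx x^2tx$ |
| 7 | $abtasb$ | $xytxsy\approx yxtxsy$ |
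| 8 | $ba^2sb$ | $yx^2sy\approx x^2ysy$ |
| 9 | $atbasb$ | $xtyxsy\approx xtxysy$ |
| 10 | $a^2b^2$ | $x^2y^2\approx xyxy$ |
| 11 | $atsa$ | $xtsx\approx xtxsx$ |
| 12 | $a^2b^2ta$ | $x^2y^2tx\approx xyxytx$ |
| 13 | $atb^2a^2$ | $xty^2x^2\approx xtyxyx$ |

We consider two triples $(\mathbb X,\tau,P)$, where $P$ is a partially ordered set of indices:

- $\mathbb X=\mathbb J$, $\tau=\lambda$, and $P$ is given by $1\prec2\prec3\prec4\prec6\prec7\prec8\prec9$ and $3\prec5\prec7$.
- $\mathbb X=\mathbb Z$, $\tau=\gamma$, and $P$ is given by $1\prec2\prec3\prec\{4,5\}\prec\{10,11\}\prec\{12,13\}$. The two indices within a pair of braces are incomparable.

**Theorem 2.** *For a variety $\mathbb U\subseteq\mathbb X$, let $D(\mathbb U)$ be the set of $i\in P$ such that $\sigma_i$ fails in $\mathbb U$. Then*

$$\mathbb U=\mathbb M_\tau(\{w_i:i\in D(\mathbb U)\}),$$

*and $D$ is an isomorphism from the lattice of subvarieties of $\mathbb X$ onto the lattice of down-sets of $P$.*

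The two posets have 12 and 13 down-sets. So Theorem 2 gives Theorem 1 once the names are matched, which is done in Section 5.

### 2.1 Stable classes

A set $K$ of words is *stable* in $\mathbb V$ if $u\in K$ and $\mathbb V\models u\approx v$ imply $v\in K$. If $\mathbb V$ is given by identities, it suffices to check single applications of them, in either direction, to words of $K$.

To *restrict* an identity to some letters is to substitute $1$ for all others. Restriction to one letter shows:

$(*)$ If $\mathbb V$ satisfies no identity $x\approx x^n$ with $n\ge2$, then the two sides of any identity of $\mathbb V$ have the same simple letters and the same multiple letters.

**Lemma 3.**

(i) *$M_\tau(W)\in\mathbb V$ if and only if all its nonzero classes are stable in $\mathbb V$. Hence $\mathbb M_\tau(W)=\bigvee_{w\in W}\mathbb M_\tau(w)$.*

(ii) *Suppose that $w$ contains at least two distinct letters and that no letter forms more than two runs in $w$. Then $M_\tau(w)\in\mathbb V$ if and only if $[w]$ is stable in $\mathbb V$.*

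*Proof.* (i) Both conditions say that the natural map onto $M_\tau(W)$ factors through the free monoid of $\mathbb V$.

(ii) Let $[w]$ be stable. Since $w^n$ has more runs than $w$ for $n\ge 2$, $(*)$ applies. Factors are obtained by deleting end letters one at a time. So let $K$ be a stable class with at most two runs per letter, let $xu\in K$ or $ux\in K$, and let $\mathbb V\models u\approx v$. By (i), it suffices to show that $u\mathrel\tau v$. If $u$ or $v$ lies in $K$, then both do, so assume that neither does.

Suppose $xu\in K$, so that $xv\in K$. Write $u=x^iu'$ and $v=x^jv'$, where $u',v'$ do not begin with $x$. Then $u',v'$ have the same skeleton, and only the letter $x$ can obstruct $u\mathrel\tau v$.

If $x$ is absent from $u'$, then by $(*)$ the exponents $i,j$ are equal or both at least 2, as required.

Otherwise $x$ forms one run in each of $u',v'$. For $\gamma$, the assumption $u,v\notin K$ forces $i=j=0$. For $\lambda$, it forces $i,j\le1$, and then $xu\mathrel\lambda xv$ gives $i=j$. If $i=j=1$, the first runs of $x$ agree. If $i=j=0$, the only run of $x$ has length one in both words or in neither, by $(*)$. Thus $u\mathrel\tau v$.

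For $ux\in K$, argue from the right. Now the second case forces $i=j=0$ for both congruences. ∎

### 2.2 Three claims

For each triple we prove the following.

- **(A)** Within $\mathbb X$, $\sigma_i$ implies $\sigma_j$ whenever $i\preceq j$.
- **(B)** $M_\tau(w_i)$ lies in $\mathbb X$ and satisfies $\sigma_j$ whenever $j\not\preceq i$.
- **(C)** Every $\mathbb U\subseteq\mathbb X$ is defined within $\mathbb X$ by those $\sigma_i$, $i\in P$, that it satisfies.

These claims imply Theorem 2. The monoid $M_\tau(w_i)$ violates $\sigma_i$, whose sides are not $\tau$-related. So by (B) and Lemma 3(i), for each down-set $S$ the variety $\mathbb M_\tau(\{w_i:i\in S\})$ lies in $\mathbb X$ and is sent to $S$ by $D$. By (A), every $D(\mathbb U)$ is a down-set. By (C), $D$ is injective. Both $D$ and its inverse clearly preserve inclusion.

By (A), it is enough to check (B) for the minimal $j\not\preceq i$. For $i\le5$ we have $M_\gamma(w_i)=M_\lambda(w_i)$, and these checks are common to both triples:

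- $M_\tau(1)$ satisfies $\sigma_2$, and $M_\tau(a)$ satisfies $\sigma_3$.
- $M_\tau(ab)$ satisfies $\sigma_4$ and $\sigma_5$, since all sides vanish unless $x=1$.
- $M_\tau(ta^2)$ satisfies $\sigma_5$ and $\sigma_6$, by Lemma 3(ii). All their sides begin with a multiple letter, so an application to $ta^m$ only replaces a power $a^k$ by $a^l$ with $k,l\ge2$. Symmetrically, $M_\tau(a^2t)$ satisfies $\sigma_4$.

Up to renaming letters, $w_1,\dots,w_5$ are factors of words in $[w_9]_\lambda$, and also of words in $[w_{12}]_\gamma$. Their monoids are therefore quotients of $M_\lambda(w_9)$ and of $M_\gamma(w_{12})$. Thus (B) remains to be proved only for $i\ge6$.

### 2.3 Sorting

Here is the common set-up for (C). Let $\mathbb V\supseteq\mathbb U$ be defined within $\mathbb X$ by the $\sigma_i$, $i\in P$, that hold in $\mathbb U$. We must prove each identity $u\approx v$ of $\mathbb U$ in $\mathbb V$.

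If $\mathbb U\models\sigma_2$, then $\mathbb V$ consists of semilattices, by (A). There are only two such varieties and $\sigma_1$ distinguishes them, so $\mathbb U=\mathbb V$. Otherwise $(*)$ applies to $\mathbb U$, because $\mathbb X\models x^2\approx x^3$.

We shall first rewrite $u$ and $v$ in $\mathbb V$ so that each letter occurs equally often in both. Write $x_k$ for the $k$th occurrence of $x$. An *inversion* is a pair of occurrences ordered differently in $u$ and $v$. If $u\ne v$, then some inversion is adjacent in $u$. Let $u'$ be the result of swapping it. **It suffices to prove $u\approx u'$ in $\mathbb V$**, since $u'\approx v$ is then an identity of $\mathbb U$ with fewer inversions.

## 3. Gusev's variety

Identity (J1) doubles any non-first occurrence. Identity (J4) inserts or deletes $x$ anywhere between its second and last occurrences.

### 3.1 Proof of (A)

The implications $\sigma_1\Rightarrow\sigma_2\Rightarrow\sigma_3\Rightarrow\sigma_4,\sigma_5$ are immediate from (J1) and (J2). The others are as follows.

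- $\sigma_4\Rightarrow\sigma_6$: we have $x\cdot xtx\approx xtx^2\approx xtx$.
- $\sigma_6\Rightarrow\sigma_7$: double the first $x$ and the first $y$, and use (J2).
- $\sigma_5\Rightarrow\sigma_7$: with (J1), $\sigma_5$ gives $xtxs\approx xtxsx$. Insert $x$ before the last $y$, and use (J3).
- $\sigma_7\Rightarrow\sigma_8$: put $t=1$ and use (J5).
- $\sigma_8\Rightarrow\sigma_9$: double the second $x$ by (J1).

### 3.2 Proof of (B)

The classes of $w_6,w_7,w_8,w_9$ consist, respectively, of the words

$$ata^m,\qquad abta^msb^n,\qquad ba^{m+1}sb^n,\qquad atba^msb^n\qquad(m,n\ge1).$$

Each such word has two properties.

- (P1) Only $a$ and $b$ can be multiple, and they are adjacent at most once.
- (P2) The non-first occurrences of a multiple letter lie in one run, which ends a block. Changing their number to any positive number preserves the class.

Apply one of (J1)–(J5) to such a word. We may assume that $x$ has nonempty image, since otherwise nothing changes. By (P1), each multiple letter of the identity is sent to a power of $a$ or of $b$.

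By (P2), identities (J1) and (J4) preserve the class. The other three change nothing unless two of their multiple letters are sent to positive powers of different letters. For (J2) and the right side of (J5), this contradicts (P2). For (J3) and the left side of (J5), it contradicts (P1). So all four classes are stable in $\mathbb J$.

Moreover:

- $\sigma_5$ preserves $[w_6]$, because a factor of $ata^m$ that begins with a nonempty square lies in the last run.
- $\sigma_8$ cannot change a word of $[w_7]$. That would require a block of length at least three containing both $a$ and $b$.
- $\sigma_9$ cannot change a word of $[w_8]$. That would require a factor $ab$ or $ba$ that is not at the start of the word.

Lemma 3(ii) now gives (B).

### 3.3 Proof of (C)

Three rules hold in $\mathbb J$.

**(R1)** *Adjacent non-first occurrences commute.* Use (J1) and (J2).

**(R2)** *After a non-first occurrence of $x$, one may insert $x$ anywhere later in the same block.* Double that occurrence and move the new copy to the right. It passes a non-first occurrence by (R1). To pass a first occurrence of $y$, use $xy\approx x^2y\approx xyx\approx yx$. In this context these steps are (J1), (J5) and (J4).

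**(R3)** *If $x_1,x_2$ lie in one block, then $x_2$ may be moved next to $x_1$.* Let the word be $p\,x_1\,q\,x_2\,r$. A letter of $q$ that is absent from $r$ has a non-first occurrence in $q$, so (R2) inserts it at the start of $r$. By (J1), repeat letters until this tail contains a separate copy of each occurrence in $q$. The same insertions are valid in $px^2qr$, and (J5) equates the two results.

By (J1) and (J4), assume that each multiple letter occurs **exactly three times** in $u$ and in $v$. We now sort. Exponents are reduced by (J1) without comment.

**Inversions involving a simple letter.** We show that any such inversion forces one of $\sigma_3,\dots,\sigma_6$ in $\mathbb U$. If the inversion is adjacent, that identity swaps it.

For two simple letters, restriction gives $\sigma_3$. For a simple letter $t$ and an occurrence $x_i$ of a multiple letter, restriction gives

$$x^ktx^{3-k}\approx x^ltx^{3-l},\qquad k<i\le l.$$

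- *$i=3$.* Multiply on the left by $x^2$ to get $\sigma_5$. After two occurrences of $x$, we then have $xt\approx x^2t\approx x^2tx\approx tx$, the last step by (J4).
- *$i=2$.* Multiply on the left by $x^{1-k}$ and on the right by $x$ to get $\sigma_6$. Double $x_1$ by $\sigma_6$, and delete the old $x_2$ by (J4). This turns $u$ and $u'$ into the same word.
- *$i=1$.* Multiply on the right by $x$ to get $tx^2\approx x^ltx$. If $l\ge2$, the previous item supplies $\sigma_6$. In either case $\sigma_4$ follows, and it gives $xtrx\approx trx^2\approx txrx$ for every word $r$.

**An adjacent inversion of two multiple letters.** By (R1), we may assume that the pair is $\{x_i,y_1\}$. We may also assume that $x_2$ precedes $y_2$ in $u$. This is automatic if $i\ge2$, and is a choice of names if $i=1$. If $i=3$, the calculation in (R2) makes the swap. So let $i\le2$.

Suppose that no simple letter lies after $x_3$ and before $y_2$. Then (J4) or (R2) inserts $x$ immediately before $y_2$ in both $u$ and $u'$, and (J3) makes the swap.

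Otherwise choose a simple letter $s$ after $x_3$ and before $y_2$. The swap is an application of $\sigma_7$ if $i=1$, and of $\sigma_9$ if $i=2$. Both follow from each of $\sigma_3,\dots,\sigma_6$, by (A). So we may assume that no inversion involves a simple letter. Every occurrence then lies on the same side of each simple letter in $u$ as in $v$. Two cases remain.

*Case 1: a simple letter $t$ lies between $x_1$ and $x_2$.* Restrict $u\approx v$ to $x,y,t,s$. If $i=1$, we get $xytx^2sy^2\approx yxtx^2sy^2$, which gives $\sigma_7$. If $i=2$, we get

$$xtyx^2sy^2\approx xtx^kyx^{2-k}sy^2\qquad(k\ge1),$$

which gives $\sigma_9$ by (J5).

*Case 2: $x_1$ and $x_2$ lie in one block.* If $i=2$, then (R3) turns $u$ and $u'$ into the same word. If $i=1$, it turns them into $px^2yq$ and $pyx^2q$ with $y$ occurring in $q$, so $\sigma_8$ suffices. Restriction to $x,y,s$ gives

$$yx^3sy^2\approx x^kyx^{3-k}sy^2\qquad(k\ge1),$$

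which yields $\sigma_8$ by (J5).

This proves Theorem 2 for $\mathbb J$. ∎

## 4. The Zhang–Luo variety

The nonzero products of generators in $A^1$ are exactly

$$f^ie^j\quad\text{and}\quad f^ie^jcf^k\qquad(i,j,k\ge0).\tag{N}$$

Suppose that a word has nonzero value under an evaluation in $A^1$. By (N), its multiple letters have values in $\{1,e,f\}$, and within a block no value $f$ comes after a value $e$. This proves the following rules in $A^1$. They are self-dual, so they hold in $\mathbb Z$.

- **(Z1)** Any occurrence of a multiple letter may be doubled.
- **(Z2)** One may insert or delete $x$ between two occurrences of $x$ in one block.
- **(Z3)** $xyxy\approx yxyx$.

Modulo (Z1) and renaming, duality exchanges $\sigma_4$ with $\sigma_5$ and $\sigma_{12}$ with $\sigma_{13}$. It fixes the other $\sigma_i$, $i\in P$.

### 4.1 Proof of (A)

The implications $\sigma_1\Rightarrow\sigma_2\Rightarrow\sigma_3\Rightarrow\sigma_4,\sigma_5$ follow from (Z1) and (Z3).

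With (Z1), identity $\sigma_4$ inserts a multiple letter anywhere to the left of one of its occurrences. This gives $\sigma_{10}$ and $\sigma_{11}$.

Clearly $\sigma_{10}$ implies $\sigma_{12}$. So does $\sigma_{11}$, by inserting $x$ between the two occurrences of $y$. The remaining implications are dual.

### 4.2 Proof of (B)

In each row of the following table, $N$ generates $\mathbb M_\gamma(w)$.

| $N$ | $w$ | embedding of $N$ in $M_\gamma(w)$ | evaluation in $N$ |
|---|---|---|---|
| $E^1$ | $ta^2$ | $e=[a^2],\ c=[ta^2]$ | $a=e,\ t=c$ |
| $A_0^1$ | $a^2b^2$ | $f=[a^2],\ e=[b^2]$ | $a=f,\ b=e$ |
| $Q^1$ | $atsa$ | $e=[a^2],\ d=[a^2t],\ c=[sa^2]$ | $a=e,\ t=d,\ s=c$ |
| $A^1$ | $a^2b^2ta$ | $f=[a^2],\ e=[b^2],\ c=[b^2ta^2]$ | $a=f,\ b=e,\ t=c$ |

Indeed, the classes in the third column satisfy the defining relations of $N$, and its listed elements remain distinct. So $N\in\mathbb M_\gamma(w)$.

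For the converse, let $N\models u\approx v$ with $u\in[w]$. Since $N$ has a nonzero element with square zero, $(*)$ applies. Under the evaluation in the last column, $v$ has nonzero value. Hence $v$ is, respectively,

$$ta^m,\qquad a^mb^n,\qquad a^itsa^j,\qquad a^ib^nta^j\qquad(m,\ n,\ i+j\ge2).$$

So $[w]$ is stable in the first two rows.

Both $Q^1$ and $A^1$ contain $E^1$ and its dual. Take $\{1,e,c,0\}$ and $\{1,e,d,0\}$ in $Q^1$, and $\{1,e,fe,0\}$ and $\{1,e,c,0\}$ in $A^1$. Thus $[ta^2]$ and $[a^2t]$ are stable for these monoids, and restriction to $a,t$ shows that $i,j\ge1$. So $[w]$ is stable in all four rows, and Lemma 3(ii) applies.

The argument for $[atsa]$ also works in $A^1$, with $a=f$, $t=fe$, $s=c$. Hence $\mathbb Q\subseteq\mathbb A$. Also $A_0^1$ is a submonoid of $A^1$, and $\overline{\mathbb A}=\mathbb M_\gamma(w_{13})$ by duality. So all the required monoids lie in $\mathbb Z$.

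Up to duality, three identities remain to be checked. In each check we may assume that one side has nonzero value.

- $A_0^1\models\sigma_{11}$. If $x\ne1$, then $x\in\{e,f\}$ and $t,s\in\{1,x\}$.
- $Q^1\models\sigma_{10}$. The nonzero products of generators are factors of $e^idce^j$, so $x,y\in\{1,e\}$.
- $A^1\models\sigma_{13}$. By (N), we have $x,y\in\{1,e,f\}$ and $\{x,y\}\ne\{e,f\}$. So $x,y$ are commuting idempotents.

### 4.3 Proof of (C)

If $\mathbb U\models\sigma_3$, then $u\approx v$ follows from commutativity and $x^2\approx x^3$. Otherwise the simple letters occur in the same order in $u$ and $v$, so the blocks of the two words correspond.

**Equalizing the blocks.** Suppose that $x$ occurs in a block of $v$ but not in the corresponding block $B$ of $u$.

- If $x$ occurs on both sides of $B$, restrict to $x$ and the two simple letters bounding $B$. Multiplying by $x$ on both sides and using (Z1) gives $\sigma_{11}$.
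- If $x$ occurs only to the right of $B$, restrict to $x$ and the simple letter following $B$. Multiplying by $x$ on the right and using (Z1) gives $\sigma_4$.
- If $x$ occurs only to the left of $B$, we dually get $\sigma_5$.

In each case the identity obtained inserts $x$ into $B$. Repeat this, in both words, until corresponding blocks contain the same letters. By (Z1) and (Z2), we may then assume that each letter of a block occurs **exactly twice in that block**. All inversions now lie within blocks.

**Swapping an adjacent inversion.** If $\mathbb Z\models u\approx u'$, there is nothing to prove. Otherwise, by duality, assume that some evaluation in $A^1$ distinguishes $u$ from $u'$. The two swapped letters have noncommuting values in $\{1,e,f\}$. So we can write

$$\{u,u'\}=\{pxyq,\ pyxq\},$$

where $x$ has value $f$, $y$ has value $e$, and $pxyq$ has nonzero value. By (N), $y$ is absent from $p$, and one of the following holds.

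1. The letter $x$ is absent from $q$.
2. We have $q=q'tq''$, where $t$ is simple, $x$ occurs in $q''$ but not in $q'$, and $y$ is absent from $q''$. Here $t$ is the letter that contributes the generator $c$.

In case 1 the inversion consists of the last $x$ and the first $y$. Restrict $u\approx v$ to $x,y$, and multiply by $x$ on the left and by $y$ on the right. Now (Z2) reduces one side to $x^2y^2$ and the other to $xyxy$. Thus $\mathbb U\models\sigma_{10}$.

In case 2 the inversion consists of the last $x$ before $t$ and the first $y$. Restrict to $x,y,t$, multiply by $x$ on the left, and substitute $yt$ for $t$. The same reduction, with (Z1) after $t$, gives $\mathbb U\models\sigma_{12}$.

In either case $\mathbb V$ satisfies

$$pxyq\approx px^2y^2q\approx pxyxyq\approx pyxq.$$

The last step is (Z2), because the other $x$ of the block lies in $p$ and the other $y$ lies in $q$.

This proves Theorem 2 for $\mathbb Z$. ∎

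## 5. Matching the names

We deduce Theorem 1. By Theorem 2, the variety belonging to a down-set is generated by the monoids of its maximal elements. In particular, $\mathbb J=\mathbb M_\lambda(w_9)$.

**The varieties $\mathbb F,\mathbb H,\mathbb I$.** Identity $\sigma_9$ implies (J5), by moving the second $x$ to the left one step at a time. It holds in $\mathbb I$ by definition, and in $\mathbb H$ by $\sigma_8$ and (J1). In $\mathbb F$, the identity $xtxs\approx xtxsx$ gives (J1) and (J4). It also gives $\sigma_9$: insert $x$ before the last $y$ and use (J3).

Thus $\mathbb F,\mathbb H,\mathbb I$ lie in $\mathbb J$, where they are defined by $\sigma_5,\sigma_8,\sigma_9$ respectively. The largest down-sets omitting $5,8,9$ have greatest elements $6,7,8$, as required.

**The subvarieties of $\mathbb Z$.** Section 4.2 identifies $\mathbb E,\mathbb A_0,\mathbb Q,\mathbb A$ and their duals. The stated joins, including $\mathbb F\vee\overline{\mathbb E}$, follow from Lemma 3(i). The meet $\mathbb A\wedge\overline{\mathbb A}$ is found by intersecting down-sets.

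The monoid $B_0^1$ is the Rees quotient of $A^1$ by $\{fe,fc,0\}$. It contains $E^1$ and its dual, as $\{1,f,c,0\}$ and $\{1,e,c,0\}$. Its nonzero products of generators are factors of $e^icf^j$, so it satisfies $\sigma_{10}$ and $\sigma_{11}$. Hence $D(\mathbb B_0)=\{1,\dots,5\}$.

**The two alternative generators.** By $(*)$, the set $\{a^ita^j:i+j\ge2\}$ is stable in every variety containing $\mathbb E$. It is the disjoint union of the $\gamma$-classes of $ta^2,a^2t,ata$. It is also the disjoint union of the $\lambda$-classes of $ta^2,a^2t,ata,a^2ta$.

In each list, the last class is therefore stable whenever the others are. Conversely, the other representatives are factors of $a^2ta^2$, which lies in the last class. Finally, $ta^2$ is a factor of $ata^2\in[ata]_\lambda$. So Lemma 3 gives

$$\mathbb M_\gamma(ata)=\mathbb M_\gamma(ta^2,a^2t),\qquad \mathbb M_\lambda(a^2ta)=\mathbb M_\lambda(ata,a^2t).$$

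This completes the proof of Theorem 1. ∎

**Orders of the generators.** The nonzero elements of $M_\lambda(atbasb)$, grouped by number of runs, are represented by

$$\begin{gathered}
1;\qquad a,\ a^2,\ b,\ b^2,\ s,\ t;\qquad at,\ tb,\ ba,\ ba^2,\ as,\ a^2s,\ sb,\ sb^2;\\
atb,\ tba,\ tba^2,\ bas,\ ba^2s,\ asb,\ asb^2,\ a^2sb,\ a^2sb^2;\\
atba,\ tbas,\ tba^2s,\ basb,\ ba^2sb;\qquad atbas,\ tbasb,\ tba^2sb;\qquad atbasb.
\end{gathered}$$

So this monoid has 34 elements. The arXiv version of [9] states 31, because its Example 8.4 omits $bas$, $ba^2s$ and $asb^2$. Deleting $bas$, $basb$ and the words containing $t$ leaves the 18 nonzero elements of $M_\lambda(ba^2sb)$. That monoid has order 19, as stated in [9].

## 6. The variety $\mathbb Z$ is non-finitely based

For $n\ge2$, let $K_n$ be the $\gamma$-class of $xz_1^2\cdots z_n^2x$. By (Z2), it is not stable in $\mathbb Z$. It therefore suffices to show that each identity $u\approx v$ of $\mathbb Z$ in fewer than $n$ letters preserves $K_n$.

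Let $g=p\,\theta(u)\,q\in K_n$ and $h=p\,\theta(v)\,q$, where $\theta$ is a substitution. No factor consisting of two distinct letters occurs twice in $g$. So $\theta$ sends each multiple letter of $u$ to a power of a letter, and some $z_i$ is absent from all these powers.

Rename the occurrences of $z_i$ in $g$, from left to right, by new letters $t_1,\dots,t_m$, where $m\ge2$. This changes only $p$, $q$ and the images of simple letters. We thus get an identity $g'\approx h'$ of $\mathbb Z$, which becomes $g\approx h$ under $t_j\mapsto z_i$.

The classes $[w_k]$, $k\in P$, are stable in $\mathbb Z$. Up to renaming, the restriction of $g'$ to any two of its letters other than $x$ lies in $[w_3]$, $[w_4]$, $[w_5]$ or $[w_{10}]$. So $g'$ and $h'$ are $\gamma$-related once $x$ is deleted. Further, again up to renaming, the restriction of $g'$

- to $x,t_1,t_m$ lies in $[w_{11}]$;
- to $x,z_1,t_1$ lies in $[w_{12}]$, if $i>1$;
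- to $x,t_m,z_n$ lies in $[w_{13}]$, if $i<n$.

Hence $x$ forms a run at each end of $h'$ and occurs nowhere else. Therefore $h\in K_n$. ∎
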